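\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\St}{\mathcal S}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\bS}{\overline\Sigma}
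\newcommand{\tQ}{\widetilde Q}
\newcommand{\tA}{\widetilde A}
\newcommand{\uA}{\underline A}

\title{Dimer models and cluster categories of surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a consistent Postnikov diagram on a compact oriented surface with nonempty boundary. From the homotopy classes of its strands we construct an algebra $B$ and a family of rank one $B$-modules. We prove that the dimer algebra $A$ of $D$ is the opposite endomorphism algebra of the sum $T$ of the modules attached to the regions of $D$, and that its boundary algebra $eAe$ is $B$. The module $T$ is rigid exactly when $A/AeA$ is finite dimensional, and it is then cluster-tilting in the stably $2$-Calabi--Yau category of Gorenstein projective $B$-modules. No Noetherian or nondegeneracy hypothesis is needed. In particular, the conjecture of Baur--King--Marsh on boundary algebras holds for consistent diagrams with homotopic strands; we show that it fails without consistency. We also prove that consistent diagrams with homotopic strands are related by geometric exchanges.
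\end{abstract}

\maketitle

\section*{Introduction}

A Postnikov diagram $D$ in a disk \cite{Po} determines a dimer algebra $A$, with an idempotent $e$ supported on the boundary. When every strand runs from a marked point $i$ to $i+k$, Baur--King--Marsh \cite[Thm.~10.3, Cor.~10.4]{BKM} identified $A$ with the endomorphism algebra of a sum of rank one modules over the algebra of Jensen--King--Su \cite{JKS}, and $eAe$ with the opposite of that algebra. The sum is a cluster-tilting module after completion. In \cite[\S13]{BKM} they went on to define diagrams on other surfaces, treated triangulated annuli, and conjectured that the boundary algebra never depends on the diagram.

The disk is now well understood. For every connected Postnikov diagram, Pressland \cite{Pr2} proved that $eA$ is a cluster-tilting Gorenstein projective $eAe$-module with endomorphism algebra $A^{\opp}$. \c{C}anak\c{c}\i--King--Pressland \cite{CKP} identified its summands with rank one modules, and Berggren--Serhiyenko \cite{BS2} computed $eAe$ from the strand permutation.

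For other surfaces, Diouf \cite{Di} proved invariance of the boundary algebra for quivers coming from triangulations. The strongest general result known to us is that of Berggren--Serhiyenko \cite{BS1}. They show that consistency is equivalent to cancellativity. They also extend Pressland's theorem to completed dimer algebras of consistent models under three further hypotheses: every arrow lies in a perfect matching, the algebra is Noetherian, and $A/AeA$ is finite dimensional. These hypotheses exclude the diagrams that motivated the conjecture. Indeed, a diagram of degree $k$ on any surface other than a disk violates the first, and its dimer algebra is not Noetherian (Remark~\ref{r:degenerate}).

Our main result, Theorem~\ref{t:main}, extends the theorem of Baur--King--Marsh to every consistent diagram on every compact oriented surface with nonempty boundary. Strands may be closed, or may join different boundary components. We define an algebra $B$ and $B$-modules $M_I$ by explicit bases, using only the homotopy classes of the strands. If $T_D$ is the sum of the modules $M_I$ attached to the alternating regions of $D$, then
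\[
 A\cong\End_B(T_D)^{\opp},\qquad eAe\cong B,\qquad eA\cong T_D .
\]
Hence the conjecture holds for consistent diagrams with homotopic strands. It was stated for weak diagrams, which need not be consistent, and in that generality it is false, even in a disk with a fixed strand permutation (Example~\ref{x:weak}).

One would like $T_D$ to be cluster-tilting as well. This can fail, and Theorem~\ref{t:ct} says exactly when:
\[
 T_D\text{ is cluster-tilting in }\GP(B)\iff\Ext^1_B(T_D,T_D)=0\iff\dim A/AeA<\infty .
\]
Here $\GP(B)$ is the category of Gorenstein projective modules. Under these conditions its stable category is Hom-finite and $2$-Calabi--Yau. The conditions hold for all consistent diagrams of degree $k$, on all surfaces (Theorem~\ref{t:degree}). Finally, we show that any two consistent diagrams with homotopic strands are related by geometric exchanges and twisting moves (Theorem~\ref{t:moves}). For the disk this is due to Postnikov \cite{Po} and Thurston \cite{Th}.

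The proofs take place in the universal cover, as in \cite{BS1}. We exhaust the cover by disks, where we can use the wedges of Muller--Speyer \cite{MS} and the results of \cite{CKP,Pr2}. The weights of \cite[\S4]{BKM} become functions on the infinite set of boundary vertices. The new difficulty is that a minimal path may escape to an end of the cover without reaching the boundary, and both the isomorphism and the obstruction to rigidity come from studying wedges near an end. For the cluster-tilting property we follow the plan of \cite{AIR,Pr1}, but replace the Noetherian hypothesis by a dimension count for double duals. Non-Noetherian boundary algebras are also studied in \cite{FKW}, for completed algebras. We do not complete, since on a general surface this kills nonzero paths.

The paper is organised as follows. Section~\ref{s:setup} fixes notation. Section~\ref{s:wedges} transfers the known results from the disk to the universal cover, and Section~\ref{s:extend} extends minimal paths to the boundary. In Section~\ref{s:modules} we define $B$ and $M_I$, and in Section~\ref{s:iso} we prove the isomorphism. Sections~\ref{s:nonrigid} and~\ref{s:ct} establish the cluster-tilting criterion, which is applied to diagrams of degree $k$ in Section~\ref{s:degree}. Section~\ref{s:exchange} treats geometric exchange.

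\section{Set-up and notation}\label{s:setup}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. We fix finitely many marked points on the boundary, at least one on each component and at least three if $\Sigma$ is a disk. Paths are composed from right to left, modules are left modules, and $(-)^\vee=\Hom_\CC(-,\CC)$.

\begin{definition}[{cf.~\cite[\S3]{BKM}}]
A \emph{dimer model} on $\Sigma$ is a finite quiver $Q$ forming the $1$-skeleton of a cell decomposition of $\Sigma$, such that every face is bounded by an oriented cycle and the marked points are the midpoints of the boundary arrows. We allow loops. A face is \emph{positive} if its cycle is anticlockwise, and \emph{negative} otherwise. An internal arrow $\alpha\colon t\alpha\to h\alpha$ lies on a positive cycle $\alpha p_\alpha^+$ and a negative cycle $\alpha p_\alpha^-$. The \emph{dimer algebra} $A$ is the quotient of $\CC Q$ by the relations $p_\alpha^+=p_\alpha^-$, for $\alpha$ internal.
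\end{definition}

The equivalence classes of paths under these relations form a basis of $A$. All face cycles at a given vertex are equivalent, and summing one for each vertex gives a central element $u$; see \cite[\S3]{BKM}. We write $e$ for the sum of the idempotents at the boundary vertices, and $\uA=A/AeA$.

Let $\tS$ be the universal cover of $\Sigma$ and $G$ its deck group, which is free. Let $\tQ$ be the lifted dimer model, $\tA$ its dimer algebra (with local units), and $V\subseteq\tQ_0$ its set of boundary vertices.

\begin{definition}
The \emph{diagram} $D$ of $Q$ is obtained by joining the midpoint of each arrow to the midpoint of the next, inside every face. These segments form oriented curves, called \emph{strands}. Let $\St$ be the set of strands of $\tQ$. We call $D$ a \emph{consistent Postnikov diagram} if no member of $\St$ is closed or meets itself, and no two pass through two common points in the same order. Two diagrams are \emph{homotopic} if there is a bijection between their strands preserving homotopy classes, relative to the endpoints for arcs and free for closed strands.
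\end{definition}

Consistency is imposed in $\tS$, as in \cite{BS1}. It is therefore weaker than the global axioms of \cite[\S13]{BKM}, which are imposed in $\Sigma$. In a disk we recover the connected Postnikov diagrams. Except in Example~\ref{x:weak}, \emph{$D$ is assumed to be consistent}.

Cut $\Sigma$ into a polygon $\Pi$ along disjoint arcs which avoid the marked points. The copies of $\Pi$ tile $\tS$ in the pattern of a tree. Adding the ends of this tree compactifies $\tS$ to a closed disk $\bS$. Every infinite set of vertices accumulates at an end, and every end is a limit of points of $V$ from both sides in the circle $\partial\bS$. We write $(x,y)$ for the open clockwise arc of $\partial\bS$ from $x$ to $y$.

Each $z\in\St$ has a source $z^-$ and a target $z^+\ne z^-$ in $\partial\bS$, and divides $\bS$ into a left side and a right side. The left side meets the circle in $(z^-,z^+)$. If $z$ covers a closed strand, then $z^\pm$ are the two ends fixed by its stabiliser; otherwise they are marked points. Homotopic diagrams have the same $G$-set $\St$ and the same maps $z\mapsto z^\pm$, up to isomorphism.

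\begin{lemma}\label{l:nested}
Only finitely many strands have a given end $\xi$ as their source. They have a common target and are pairwise disjoint, so their left sides are nested.
\end{lemma}

\begin{proof}
Suppose there is such a strand. Then the stabiliser of $\xi$ in the free group $G$ is infinite cyclic, and contains the stabiliser of each such strand with finite index. As $\St$ has finitely many $G$-orbits, the first claim follows. Moreover, a single $g\ne1$ translates all these strands forwards, so they have the same target. A common point $x$ of two of them would be followed on both by $gx$, contrary to consistency.
\end{proof}

\section{Wedges and minimal paths}\label{s:wedges}

Two strands meet at the midpoint of an arrow $\alpha$ of $\tQ$, and each separates $t\alpha$ from $h\alpha$. Let $\ell_\alpha$ be the one with $t\alpha$ on its left and $r_\alpha$ the one with $t\alpha$ on its right. By consistency, their initial parts up to the midpoint have no other common point. By Lemma~\ref{l:nested}, their sources differ. These initial parts therefore form a simple arc dividing $\bS$ in two. (If $\alpha$ is a boundary arrow, one of the parts is a point.)

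\begin{definition}[{cf.~\cite{MS}}]
The \emph{upstream wedge} $U(\alpha)$ is the side of this arc containing $t\alpha$. For a vertex $x$ and a path $p$ in $\tQ$, let $n_x(p)$ be the number of arrows $\alpha$ of $p$, counted with multiplicity, for which $x\in U(\alpha)$.
\end{definition}

An arrow has exactly one endpoint in $U(\alpha)$ if and only if its midpoint lies on the bounding arc. Also
\begin{equation}\label{e:arc}
 U(\alpha)\cap\partial\bS=(\ell_\alpha^-,r_\alpha^-).
\end{equation}

We also need the usual complex $\PP=\PP(Q)$ of projective $A$-bimodules,
\[
 \bigoplus_{v\text{ internal}}A[v]^*A\xrightarrow{d_3}
 \bigoplus_{\alpha\text{ internal}}A[\alpha]^*A\xrightarrow{d_2}
 \bigoplus_{\alpha\in Q_1}A[\alpha]A\xrightarrow{d_1}
 \bigoplus_{v\in Q_0}A[v]A .
\]
Here $[v]$ and $[v]^*$ stand for $e_v\otimes e_v$, while $[\alpha]=e_{h\alpha}\otimes e_{t\alpha}$ and $[\alpha]^*=e_{t\alpha}\otimes e_{h\alpha}$. The maps are
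\begin{gather*}
 d_1[\alpha]=\alpha[t\alpha]-[h\alpha]\alpha,\qquad
 d_2[\alpha]^*=\delta(p_\alpha^+-p_\alpha^-),\\
 d_3[v]^*=\sum_{h\alpha=v}\alpha[\alpha]^*-\sum_{t\alpha=v}[\alpha]^*\alpha,
\end{gather*}
where $\delta(\alpha_m\cdots\alpha_1)=\sum_i\alpha_m\cdots[\alpha_i]\cdots\alpha_1$. Multiplication gives an augmentation $\PP\to A$.

\begin{theorem}[{\cite{MS,CKP,Pr2}}]\label{t:disk}
If $\Sigma$ is a disk, then the following hold.
\begin{enumerate}[(a)]
\item For every vertex $x$, each face has exactly one arrow $\alpha$ with $x\in U(\alpha)$.
\item For all vertices $v,w$, the function $n_w$ is a bijection from the set of equivalence classes of paths from $v$ to $w$ onto $\NN=\{0,1,\dots\}$.
\item The complex $\PP$ is a resolution of the dimer algebra.
\end{enumerate}
\end{theorem}

Part (a) is Muller--Speyer's construction of perfect matchings. Part (b) says that the corresponding perfect matching modules are the indecomposable projective right modules. This is \cite[Thm.~2]{CKP}, applied to the opposite diagram. Part (c) is proved in \cite[\S3]{Pr2}, where it yields Theorem~3.7. These sources use the completed algebra. This makes no difference in a disk, where $\sum_xn_x$ is a grading with all arrows in positive degree.

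\begin{proposition}\label{p:cover}
For any $\Sigma$, statements (a)--(c) of Theorem~\ref{t:disk} hold for $\tQ$, and (c) holds for $Q$.
\end{proposition}

\begin{proof}
Any finite set of faces of $\tQ$ lies in a finite union of closed faces which is a disk. To see this, first enlarge the set until it is connected through arrows. Then regard $\bS$ as a subset of the plane and fill in the bounded components of the complement. The result is compact and simply connected, with connected interior, and so is a disk. Thus $\tQ$ is an increasing union of dimer models $\Delta$ in disks. Their strands are segments of members of $\St$, so they are consistent and Theorem~\ref{t:disk} applies to them.

Fix $x$ and $\alpha$, and an unoriented walk from $t\alpha$ to $x$. Then $x\in U(\alpha)$ if and only if the walk crosses the bounding arc an even number of times. For large $\Delta$, the same crossings are counted when the wedge is formed in $\Delta$. Hence each number $n_x(p)$ may be computed in any sufficiently large $\Delta$.

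This proves (a). It follows that $n_x$ is constant on equivalence classes and takes the value $1$ on face cycles. If $p,q\colon v\to w$ satisfy $n_w(p)=n_w(q)$, then they are equivalent in a large $\Delta$, hence in $\tQ$. Any path $p\colon v\to w$ is equivalent in a large $\Delta$ to $u^mq$ with $m=n_w(p)$, and then $n_w(q)=0$. This proves (b).

The complex $e_w\PP(\tQ)e_v$ is the direct limit of the complexes $e_w\PP(\Delta)e_v$, compatibly with the augmentations. Indeed, each path and each equivalence of paths involves finitely many faces, and each internal vertex or arrow of $\tQ$ is eventually internal in $\Delta$. This gives (c) for $\tQ$. Finally, lifting paths identifies $\PP(Q)\to A$ with the direct sum of the augmented complexes $e_w\PP(\tQ)e_v\to e_w\tA e_v$, over representatives of the $G$-orbits of pairs $(w,v)$.
\end{proof}

We call a path $p\colon v\to w$ in $\tQ$ \emph{minimal} if $n_w(p)=0$, or equivalently if it is not divisible by $u$, and we write $p_{wv}$ for its class. (Existence and uniqueness of $p_{wv}$ were proved differently in \cite{BS1}.) Subpaths of minimal paths are minimal. A trivial path is equivalent to no other, so a minimal path never repeats a vertex. For any path $p\colon v\to w$ and any vertex $x$, we have
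\begin{equation}\label{e:compose}
 p_{xw}\,p=u^{n_x(p)}p_{xv}.
\end{equation}

\section{Extending a minimal path to the boundary}\label{s:extend}

\begin{lemma}\label{l:onearrow}
If $p\colon v\to x$ is minimal and $x$ is internal, then $\alpha p$ is minimal for some arrow $\alpha$ starting at $x$.
\end{lemma}

\begin{proof}
The augmented complex $\PP(\tQ)\to\tA$ splits as a complex of left modules. Tensoring it with the one-dimensional right module at $x$ gives an exact sequence of free $\CC[u]$-modules
\[
 0\to e_x\tA e_v\to\bigoplus_{t\alpha=x}e_{h\alpha}\tA e_v\to\bigoplus_{h\alpha=x}e_{t\alpha}\tA e_v ,
\]
whose first map is $q\mapsto(\alpha q)_\alpha$, up to sign. Suppose that $\alpha p=uq_\alpha$ for all $\alpha$. The last term is torsion-free, so $(q_\alpha)$ is in the kernel of the second map. Thus $q_\alpha=\alpha q$ for some $q$, and $p=uq$, a contradiction.
\end{proof}

In a disk, repeating this step leads to the boundary. In general it may lead to an end, and a further argument is needed.

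\begin{proposition}\label{p:boundary}
For every minimal path $p\colon v\to w$ in $\tQ$, there is $b\in V$ with $n_b(p)=0$.
\end{proposition}

\begin{proof}
The set $Y=\{x\in\tQ_0:n_x(p)=0\}$ contains the endpoint of every minimal path beginning with $p$. Suppose that $Y\cap V=\emptyset$. By Lemma~\ref{l:onearrow}, $p$ can then be extended indefinitely through minimal paths. So $Y$ is infinite, and accumulates at an end $\xi$.

Put $\lambda_z(x)=1$ if $x$ is on the left of the strand $z$, and $\lambda_z(x)=0$ otherwise. Consider an arrow $\alpha$ of $p$ and vertices $x$ sufficiently close to $\xi$. If $\ell_\alpha^-=\xi$, then the arc bounding $U(\alpha)$ agrees with $\ell_\alpha$ near $\xi$, and $n_x(\alpha)=\lambda_{\ell_\alpha}(x)$. If $r_\alpha^-=\xi$, then similarly $n_x(\alpha)=1-\lambda_{r_\alpha}(x)$. Otherwise the arc misses $\xi$, and $n_x(\alpha)$ is constant.

For each strand $z$, the number of arrows of $p$ with $\ell_\alpha=z$, minus the number with $r_\alpha=z$, is $\lambda_z(v)-\lambda_z(w)$. Hence there is a constant $\kappa$ such that, for $x$ near $\xi$,
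\[
 n_x(p)=\kappa+\sum_{z^-=\xi}\bigl(\lambda_z(v)-\lambda_z(w)\bigr)\lambda_z(x).
\]
The left sides of these strands are nested, by Lemma~\ref{l:nested}, so the coefficients are either all nonnegative or all nonpositive. The right-hand side is therefore smallest when all the $\lambda_z(x)$ are $0$, or when all are $1$. Both patterns occur at boundary vertices arbitrarily close to $\xi$, one on each side of $\xi$. Since $n_x(p)$ is nonnegative and vanishes at vertices arbitrarily close to $\xi$, it vanishes at a boundary vertex. This is a contradiction.
\end{proof}

\section{Weights and the rank one modules}\label{s:modules}

The algebra $B$ and the modules $M_I$ will be defined from the $G$-set $\St$ and the points $z^\pm$ alone. For $b,c\in V$, put
\[
 E_b=\{z\in\St: b\in(z^-,z^+)\},\qquad \St(b,c)=\{z\in\St:z^-\in(b,c)\}.
\]
A \emph{label} is a subset $I\subseteq\St$ such that $I-E_b$ and $E_b-I$ are finite and of equal size. This condition is independent of $b$, by \eqref{e:label} below.

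\begin{definition}
For labels $I,J$, let $W(I,J)$ be the set of functions $f\colon V\to\mathbb Z$ such that, for all $b\ne c$,
\[
 f(c)-f(b)=|(I-J)\cap\St(b,c)|-|(J-I)\cap\St(b,c)| .
\]
Let $W^+(I,J)$ be the set of nonnegative functions in $W(I,J)$.
\end{definition}

Thus, going clockwise, $f$ rises by one at the source of each strand in $I-J$ and falls by one at the source of each strand in $J-I$. Such functions exist, are bounded, and differ by constants. If $f_{JI}$ is the one with minimum $0$, then $W^+(I,J)=f_{JI}+\NN$. Clearly $W^+(J,K)+W^+(I,J)\subseteq W^+(I,K)$, and $G$ acts compatibly on labels and functions.

\begin{definition}\label{d:B}
Let $X$ be a free $G$-set with finitely many orbits, with an equivariant assignment of labels $x\mapsto I_x$. The algebra $\Lambda(X)$ has as a basis the $G$-orbits $[y,f,x]$ of triples with $x,y\in X$ and $f\in W^+(I_x,I_y)$. The product is
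\[
 [y',f',y]\,[y,f,x]=[y',f+f',x],
\]
and is zero when the two inner entries lie in different orbits. We define $B=\Lambda(V)$, using the labels $E_b$.

For a label $I$, the \emph{rank one module} $M_I$ has as a basis the pairs $(b,f)$ with $b\in V$ and $f\in W^+(I,E_b)$. The action of $B$ is $[c,f',b]\,(b,f)=(c,f+f')$, and is again zero when the orbits do not match.
\end{definition}

For each $b$, the pairs $(b,f)$ span a free module of rank one over the polynomial ring generated by $f\mapsto f+1$, which explains the name. Translation by $g\in G$ gives $M_I\cong M_{gI}$.

We now bring in the diagram. For $v\in\tQ_0$, let $I_v$ be the set of strands having $v$ on their left. Then $I_b=E_b$ for $b\in V$, and
\begin{equation}\label{e:label}
 I_{h\alpha}=(I_{t\alpha}-\{\ell_\alpha\})\cup\{r_\alpha\},
\end{equation}
so every $I_v$ is a label. Choosing one lift of each vertex of $Q$, we put
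\[
 T_D=\bigoplus_{v\in Q_0}M_{I_v}.
\]
The \emph{weight} of a path $p\colon v\to w$ in $\tQ$ is the function $\wt(p)\colon V\to\NN$ given by $b\mapsto n_b(p)$. By \eqref{e:arc} and \eqref{e:label}, it belongs to $W^+(I_v,I_w)$.

\section{Isomorphism of algebras}\label{s:iso}

\begin{theorem}\label{t:main}
Let $D$ be any consistent Postnikov diagram on $\Sigma$, with dimer algebra $A$.
\begin{enumerate}[(a)]
\item Sending a path with lift $p\colon v\to w$ to $[w,\wt(p),v]$ defines an isomorphism $A\cong\Lambda(\tQ_0)$. It restricts to isomorphisms $eAe\cong B$ and $eAe_v\cong M_{I_v}$.
\item Right multiplication on $eA\cong T_D$ gives an isomorphism $A\cong\End_B(T_D)^{\opp}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The weight is additive, and takes the constant value $1$ on face cycles, so the map in (a) is a homomorphism. By Proposition~\ref{p:boundary}, $\wt(p_{wv})$ has a zero, and so equals $f_{I_wI_v}$. Hence the classes $u^mp_{wv}$ of paths from $v$ to $w$ correspond bijectively to the elements of $W^+(I_v,I_w)$. Taking $G$-orbits proves (a).

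For (b), note that by (a) the algebra $A$ embeds in $A'=A[u^{-1}]$. The latter has the basis $[w,f,v]$ with $f\in W(I_v,I_w)$. It satisfies $A'eA'=A'$, so $\End_{eA'e}(eA')^{\opp}=A'$ by Morita theory. A $B$-endomorphism of $eA$ commutes with $ue\in B$, and so extends uniquely to $eA'$. Therefore
\[
 \End_B(eA)^{\opp}=\{a\in A':eAa\subseteq eA\}.
\]
Let $a$ belong to this set, let $[w,f,v]$ occur in $a$ with nonzero coefficient, and let $b\in V$. Left multiplication by $[b,\wt(p_{bw}),w]$ is injective on the basis elements that it does not kill. So $[b,\wt(p_{bw})+f,v]$ occurs in an element of $eA$, whence $\wt(p_{bw})+f\ge0$. Since $n_b(p_{bw})=0$, evaluation at $b$ gives $f(b)\ge0$. As $b$ was arbitrary, $a\in A$.
\end{proof}

\begin{corollary}\label{c:conj}
Homotopic consistent Postnikov diagrams on $\Sigma$ have isomorphic boundary algebras, by an isomorphism preserving the idempotent of each boundary interval.
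\end{corollary}

\begin{proof}
Both are isomorphic to the algebra $B$ of Definition~\ref{d:B}.
\end{proof}

\begin{remark}
For a $(k,n)$-diagram in a disk, labels are $k$-subsets, and $W^+(I,J)$ is the set of degrees of the monomial morphisms $\mathbb M_I\to\mathbb M_J$ of \cite[\S7]{BKM}. So $\Lambda(\tQ_0)$ is the endomorphism algebra considered there, and Theorem~\ref{t:main}(a) specialises to \cite[Thm.~10.3, Cor.~10.4]{BKM}. Our $B$ is then opposite to theirs, and $M_I$ is the dual of $\mathbb M_I$ with respect to the regular module.
\end{remark}

Some condition on the strands is needed in Corollary~\ref{c:conj}, since already in a disk $B$ depends on $k$. Consistency cannot be dropped either, so the conjecture in \cite[\S13]{BKM} fails for weak diagrams.

\begin{example}\label{x:weak}
Take a disk with three boundary vertices, joined by a positive triangle of internal arrows $a_1,a_2,a_3$. Add boundary arrows $b_i$ opposite to the $a_i$, forming three negative digons. This gives a consistent $(2,3)$-diagram. By Theorem~\ref{t:main}, the product of nonzero elements of $e_iBe_j$ and $e_jBe_l$ is nonzero.

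Now subdivide $a_1$ into a path $\alpha_3\alpha_2\alpha_1$. The two strands which crossed at $a_1$ now cross three times there, and all endpoints are unchanged. The relation for $\alpha_3$ gives
\[
 \alpha_3\alpha_2\alpha_1\,(b_1-a_3a_2)=0 .
\]
Both factors belong to the new boundary algebra. The first is a path, and so is nonzero. The second is nonzero because the path $b_1$ is no longer one side of a relation. Hence no isomorphism between the two boundary algebras preserves the idempotents.
\end{example}

\section{Failure of rigidity}\label{s:nonrigid}

From now on we identify $B=eAe$ and $T=T_D=eA$. For $v\in\tQ_0$, the module $M_v=M_{I_v}$ has the basis $u^mp_{bv}$, with $b\in V$ and $m\ge0$.

\begin{proposition}\label{p:nonrigid}
If $\uA$ is infinite dimensional, then $\Ext^1_B(T,T)\ne0$.
\end{proposition}

\begin{proof}
Call a path in $\tQ$ \emph{hidden} if it is minimal and no equivalent path visits $V$. Subpaths of hidden paths are hidden. Every vertex lies on a cycle through $V$, so $u$ is nilpotent in $\uA$. Hence infinitely many hidden paths start at some vertex. By K\"onig's lemma there is an infinite path, with arrows $\gamma_i\colon w_{i-1}\to w_i$, whose finite subpaths are all hidden. Its vertices are distinct, so it converges to an end $\xi$. Minimality gives
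\begin{equation}\label{e:outside}
 w_j\notin U(\gamma_i)\qquad\text{for }j\ge i .
\end{equation}

We claim that some $\gamma_i$ meets no strand with source $\xi$. If not, then by Lemma~\ref{l:nested} one such strand $z$ meets infinitely many $\gamma_i$. These arrows tend to $z^-$, so there are $i<j$ such that $z$ passes through $\gamma_j$ before $\gamma_i$. One endpoint of $\gamma_j$ then lies in $U(\gamma_i)$, contrary to \eqref{e:outside}.

Let $\gamma\colon v\to w$ be an arrow as in the claim, and let $\rho$ be the part of the infinite path from $w$ onwards. Let $R$ be the side of the arc bounding $U(\gamma)$ which contains $w$. By \eqref{e:outside}, $\rho$ lies in $R$. By the choice of $\gamma$, the end $\xi$ lies in the open arc $R\cap\partial\bS$. So $\rho$, together with $\xi$ and the second half of $\gamma$, divides $R$ into two parts $R_1,R_2$, and both contain boundary vertices.

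Let $\gamma'\colon w\to v$ complete $\gamma$ to a face cycle. Composition with $\gamma'$ gives an exact sequence
\[
 0\to M_v\to M_w\to L\to0 .
\]
By \eqref{e:compose}, $p_{bv}\gamma'=u^{1-n_b(\gamma)}p_{bw}$. Hence $L$ has the basis $p_{bw}$, for $b\in V\cap R$. Let $L_i$ be the span of those with $b\in R_i$.

Each $L_i$ is a submodule. Indeed, let $q\colon b\to c$ be a path between boundary vertices with $qp_{bw}\neq0$ in $L$. Then $qp_{bw}$ is minimal and $c\notin U(\gamma)$, so $qp_{bw}\gamma$ is minimal. Thus every vertex of $q$ lies in $R$. If $q$ met $\rho$ at $x$, we would have a minimal path from $w$ to $x$ through $b$, although the part of $\rho$ from $w$ to $x$ is hidden. So $b$ and $c$ lie in the same part $R_i$.

Suppose that $\Ext^1_B(M_w,M_v)=0$. Then the composite of $M_w\to L$ with the projection of $L=L_1\oplus L_2$ onto $L_1$ lifts to an endomorphism $\varphi$ of $M_w$. The coefficient of $p_{bw}$ in $\varphi(p_{bw})$ is $1$ for $b\in R_1$ and $0$ for $b\in R_2$. But by Theorem~\ref{t:main}, $\varphi$ is right multiplication by an element of $A$. Since $G$ acts freely on $V$, the coefficient in question is that of the trivial path in this element, whatever $b$ is. This is a contradiction.
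\end{proof}

\begin{example}
Tile the plane by equilateral triangles, oriented so that each is bounded by a cycle. Take a horizontal strip two triangles high, and divide by a horizontal translation. This gives a dimer model on an annulus. It is consistent, because the strands in the strip are straight. Each side of a relation consists of two arrows in different directions, so a path along the middle horizontal line is equivalent only to itself. Hence $\uA$ is infinite dimensional and $T$ is not rigid.
\end{example}

\section{Cluster-tilting}\label{s:ct}

By Proposition~\ref{p:cover}, $\PP\otimes_AN$ is a projective resolution of any module $N$. So $A$ has global dimension at most $3$. Moreover, finite dimensional modules are \emph{perfect}, that is, they have finite resolutions by finitely generated projectives. Reversing all arrows preserves consistency, so these statements and those below also hold for right modules.

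The next lemma is the internal Calabi--Yau property of \cite{Pr1}. We include the argument because our algebras are not completed.

\begin{lemma}\label{l:CY}
Let $M,N$ be complexes of $A$-modules. Suppose that $M$ has finite dimensional total cohomology and that $eM$ is acyclic. Then, in the derived category $\mathcal D$ of $A$, there is a natural isomorphism
\[
 \Hom_{\mathcal D}(M,N)^\vee\cong\Hom_{\mathcal D}(N,M[3]).
\]
\end{lemma}

\begin{proof}
Let $\PP'\subseteq\PP$ be the subcomplex generated by the $[v]$ and $[\alpha]$ for boundary vertices and boundary arrows, and let $\PP''=\PP/\PP'$. Write $A^e=A\otimes A^{\opp}$. Pairing $[v]$ with $[v]^*$ and $[\alpha]$ with $[\alpha]^*$ gives $\Hom_{A^e}(\PP'',A^e)\cong\PP''[-3]$. Indeed, $d_1$ is dual to $-d_3$. A face cycle $\alpha p\beta q$ contributes $p[\beta]q$ to $d_2[\alpha]^*$ and $q[\alpha]p$ to $d_2[\beta]^*$, with the same sign, so $d_2$ is self-dual.

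As $eM$ is acyclic, so are $\Hom_{A^e}(\PP',\Hom_\CC(M,N))$ and $M^\vee\otimes_A\PP'\otimes_AN$. Also $N\otimes M^\vee\to\Hom_\CC(M,N)$ is a quasi-isomorphism. Hence
\begin{align*}
 \RHom_A(M,N)&\simeq\Hom_{A^e}(\PP'',N\otimes M^\vee)\\
 &\simeq M^\vee\otimes_A\PP''\otimes_AN[-3]\simeq M^\vee\otimes^{\mathbf L}_AN[-3].
\end{align*}
Dualising gives the result.
\end{proof}

The following lemma takes the place of the Noetherian hypothesis.

\begin{lemma}\label{l:finite}
Suppose that $\dim\uA<\infty$. Let $C$ be a possibly unbounded complex of finitely generated projective $A$-modules with $eC$ acyclic, and put $C^*=\Hom_A(C,A)$. Then $C^*e$ is acyclic and, for all $i$,
\[
 \dim H^i(C^*)=\dim H^{3-i}(C)<\infty .
\]
\end{lemma}

\begin{proof}
We claim that every $\uA$-module $H$ satisfies
\[
 \Ext^j_A(H,A)=0\ \ (j\ne3),\qquad \Ext^3_A(H,A)e=0,\qquad \dim\Ext^3_A(H,A)=\dim H^\vee,
\]
where dimensions are cardinals. For simple $H$, this follows from Lemma~\ref{l:CY} with $N=Ae_v[j]$. It passes to semisimple $H$, because $\Ext^j_A(-,A)$ and $(-)^\vee$ both turn direct sums into products. The general case follows from the radical filtration, which is finite.

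Now $A$ has a finite injective resolution. The resulting spectral sequence $\Ext^j_A(H^{-i}(C),A)\Rightarrow H^{i+j}(C^*)$ therefore converges, and gives
\[
 H^i(C^*)\cong\Ext^3_A(H^{3-i}(C),A).
\]
So $C^*e$ is acyclic and $\dim H^i(C^*)=\dim H^{3-i}(C)^\vee$. Apply this also to the complex $C^*$ of right modules. Since $C^{**}=C$, we obtain $\dim H^i(C)=\dim H^i(C)^{\vee\vee}$. The dual of an infinite dimensional vector space has strictly larger dimension, so $H^i(C)$ is finite dimensional.
\end{proof}

A complex $F$ of finitely generated projective $B$-modules is \emph{totally acyclic} if $F$ and $\Hom_B(F,B)$ are acyclic. Let $\GP(B)$ be the category of modules $X$ isomorphic to the cycles $Z^0(F_X)$ of some totally acyclic complex $F_X$. For any ring, this is a Frobenius exact category, and $X\mapsto F_X$ identifies its stable category with the homotopy category of totally acyclic complexes. The functor $\Hom_B(-,B)$ is an exact duality from $\GP(B)$ to $\GP(B^{\opp})$. We call $T\in\GP(B)$ \emph{cluster-tilting} if $\add T$ is functorially finite in $\GP(B)$ and
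\[
 \add T=\{X\in\GP(B):\Ext^1_B(T,X)=0\}=\{X\in\GP(B):\Ext^1_B(X,T)=0\}.
\]

\begin{theorem}\label{t:ct}
For any consistent Postnikov diagram $D$ on $\Sigma$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\uA$ is finite dimensional;
\item $T_D$ is a cluster-tilting object of $\GP(B)$;
\item $\Ext^1_B(T_D,T_D)=0$.
\end{enumerate}
When they hold, the stable category of $\GP(B)$ is Hom-finite and $2$-Calabi--Yau, and the stable endomorphism algebra of $T_D$ is $\uA^{\opp}$.
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{p:nonrigid}. Assume (a).

\emph{Step 1: $T$ is rigid and lies in $\GP(B)$.}
If $N$ is a perfect module, then $N/AeN$ is finite dimensional, so $AeN$ is perfect. There is thus a surjection onto $AeN$ from a module in $\add Ae$, and its kernel is perfect. Starting from $N=A$ and iterating, we obtain a complex
\[
 C=(\cdots\to P_1\to P_0\to A\to0),\qquad P_j\in\add Ae,
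\]
with $A$ in degree $0$ and $eC$ acyclic. So $eP_\bullet$ is a resolution of $T$ by finitely generated projective $B$-modules, and
\[
 C^*=(0\to A\to\Hom_B(eP_0,T)\to\Hom_B(eP_1,T)\to\cdots).
\]
By Lemma~\ref{l:finite}, $H^2(C^*)=0$, that is, $\Ext^1_B(T,T)=0$. Also $C^*e$ is acyclic, which says that $\Hom_B(T,B)=Ae$ and $\Ext^j_B(T,B)=0$ for $j>0$. The same argument applies to the right $B$-module $Ae$, whose dual is $T$. Splicing the resolution of $T$ with the dual of the resolution of $Ae$ shows that $T\in\GP(B)$.

\emph{Step 2: $T$ is cluster-tilting.}
For $X\in\GP(B)$, put
\[
 C_X=\Hom_B(T,F_X),\qquad N_X=Z^0(C_X)=\Hom_B(T,X).
\]
The terms of $C_X$ lie in $\add Ae$, and $eC_X=F_X$ is acyclic. By Lemma~\ref{l:finite}, the cohomology modules of $C_X$ are finite dimensional, hence finitely presented. The modules of boundaries are finitely generated, so the modules of cycles are too. It follows in turn that the boundaries, and then the cycles, are finitely presented.

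As $N_X$ is the kernel of a map between projectives, it has projective dimension at most $1$. So there is an exact sequence $0\to P^1\to P^0\to N_X\to0$ with $P^0,P^1$ finitely generated projective. Multiplying by $e$ gives
\begin{equation}\label{e:approx}
 0\to eP^1\to eP^0\to X\to0,\qquad eP^0,eP^1\in\add T .
\end{equation}
Since $T$ is rigid, $eP^0\to X$ is a right $\add T$-approximation. If $\Ext^1_B(X,T)=0$, then \eqref{e:approx} splits and $X\in\add T$. Applying this to right modules and dualising gives left approximations, and shows that $\Ext^1_B(T,X)=0$ implies $X\in\add T$. This proves (b).

\emph{Step 3: the stable category.}
Let $X,Y\in\GP(B)$. By adjunction, $\Hom_A(P^j,C_Y)=\Hom_B(eP^j,F_Y)$. Since $\Ext^1_B(X,B)=0$, the sequence \eqref{e:approx} gives
\[
 \Hom_{\mathcal D}(N_X,C_Y)\cong H^0\Hom_B(X,F_Y)=\sHom_B(X,Y).
\]
Since $N_X$ has finite injective dimension and the terms of $C_Y$ lie in $\add Ae$, we also have
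\[
 \Hom_{\mathcal D}(C_Y,N_X[3])\cong H^3\Hom_B(F_Y,X)=\sHom_B(Y,X[2]).
\]
For the last equality, note that $Y$ is the cokernel of $F_Y^{-2}\to F_Y^{-1}$, so that $H^1\Hom_B(F_Y,X)=\sHom_B(Y,X)$.

As $A$ has global dimension at most $3$, the two left-hand sides are unchanged when $C_Y$ is replaced by its cohomological truncation to degrees $-5,\dots,5$. This truncation has finite dimensional total cohomology, killed by $e$, and $N_X$ is perfect. So $\sHom_B(X,Y)$ is finite dimensional, and by Lemma~\ref{l:CY} it is naturally dual to $\sHom_B(Y,X[2])$.

Finally, under Theorem~\ref{t:main} the endomorphisms of $T$ factoring through $\add B$ correspond to $AeA$.
\end{proof}

\section{Diagrams of degree $k$}\label{s:degree}

We say that $D$ has \emph{degree} $k\ge1$ if every strand is homotopic to the boundary path that advances by $k$ marked points with $\Sigma$ on its right. This refines the definition in \cite[\S13]{BKM}, which prescribes only the endpoints. The choice of direction is immaterial, since reversing the orientation of $\Sigma$ does not change $A$.

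The diagrams attached to triangulations in \cite[\S13]{BKM} have degree $2$, and they are consistent. Indeed, each lifted strand goes round one marked point. Two of them cross in the interior only in the triangles containing the edge between their two points, once in each and in opposite orders.

\begin{theorem}\label{t:degree}
Suppose that the left side of every strand in $\St$ has compact closure in $\tS$. Then $T_D$ is cluster-tilting in $\GP(B)$. In particular, this holds for every consistent diagram of degree $k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:ct}, we must show that $\dim\uA<\infty$. Fix $v\in\tQ_0$. Since $u$ is nilpotent in $\uA$, it suffices to show that $p_{wv}$ factors through a boundary vertex for all but finitely many $w$. We may assume that $\Sigma$ is not a disk, so that $\partial\tS$ is a union of lines, which we order clockwise.

The closed left sides of the strands form a locally finite family of compact sets, and each meets just one line. In particular, labels are finite. On each line containing a source of a strand in $I_v$, choose $b\in V$ so far along that the sources for $E_b$ come after all the sources for $I_v$ on that line. Choose a segment of the line containing both sets of sources, and let $K\subseteq\tS$ be a compact connected set containing all these segments.

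For all but finitely many $w$, the union of the closed left sides of the strands in $I_w$ is disjoint from $K$. This union is connected, so by planarity the sources for $I_w$ lie in a single component of $\partial\bS-K$. Take $c\in V$ just after the last of them. Going clockwise from $c$, we meet first all the sources for $I_v$. We then meet all the sources for $E_b$, where $b$ is the vertex chosen on the line containing the last source for $I_v$. Finally we meet all the sources for $I_w$.

Starting from $c$, each of $f_{E_bI_v}$ and $f_{I_wE_b}$ therefore first rises and then falls, so both vanish at $c$. Hence $\wt(p_{wb}p_{bv})$ has a zero, and $p_{wb}p_{bv}=p_{wv}$.
\end{proof}

\begin{remark}\label{r:degenerate}
Suppose that $D$ has degree $k$ and $\Sigma$ is not a disk. Let $b_0,b_1,\dots$ be consecutive vertices on one boundary line, in clockwise order, and let $c$ be a vertex on another. The weights of $p_{b_{i+1}b_i}$ and $p_{cb_{i+1}}$ both vanish at $c$, so
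\[
 p_{cb_i}=p_{cb_{i+1}}\,p_{b_{i+1}b_i}\qquad\text{for all }i .
\]
Thus $p_{cb_0}$ lies in every power of the arrow ideal, and is killed by completion. Also $A$ has no grading with all arrows in positive degree. So some arrow of $Q$ lies in no perfect matching, since otherwise the sum of all matchings would be such a grading. Finally, the right ideals $p_{cb_i}A$ form an increasing chain, which is strict because a minimal path contains no cycle. Hence $A$ is not Noetherian, and for the same reason neither is $B$.
\end{remark}

\section{Geometric exchange}\label{s:exchange}

We finish by comparing the diagrams in a given homotopy class. We use the twisting and untwisting moves, including those at the boundary, and the geometric exchange, as in \cite[\S\S2,\,12]{BKM}. These are local moves on strands. We allow the intermediate diagrams to have oriented regions which are not disks.

The method is to cut $\Sigma$ into a polygon and apply Thurston's results there. Goncharov--Kenyon \cite{GK} used this idea on the torus; see also \cite{Bo,GG}, and \cite{Go} for the special case of ideal webs on surfaces.

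A \emph{triple diagram} is a system of oriented curves which meet only in threes and orient the boundary of every complementary region coherently. In a disk, it is \emph{minimal} if it has no closed strand, no self-intersection, and no two strands passing through two points in the same order. We need the following facts from \cite[Thms.~3, 5, 7, Lemmas~12, 15]{Th}.
\begin{enumerate}[(T1)]
\item If the endpoints on the boundary of a disk are alternately incoming and outgoing, then every pairing of the two kinds is realised by a minimal triple diagram. Any two such diagrams are related by $2\leftrightarrow2$ moves.
\item Suppose that a strand of a minimal diagram cuts off a boundary interval containing both endpoints of no other strand. Then $2\leftrightarrow2$ moves make it run parallel to the interval, crossing only the strands that end there.
\item In any diagram in a disk without closed strands, the absence of self-intersections and of pairs passing through two points in the same order is unaffected by twisting or untwisting two distinct strands, by resolving or forming a triple point, and by $2\leftrightarrow2$ moves.
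\end{enumerate}

\begin{theorem}\label{t:moves}
Any two homotopic consistent Postnikov diagrams on $\Sigma$ are related by isotopies, twisting and untwisting moves, and geometric exchanges.
\end{theorem}

\begin{proof}
\emph{Step 1: passing to triple diagrams.}
By boundary twisting, arrange that all boundary arrows lie on negative faces. By twisting inside positive faces, divide those with more than three sides into triangles. Then untwist all positive digons. Now shrink each anticlockwise triangle of strands to a point, and separate the two strands at each marked point without crossing them. The result is a triple diagram in $\Sigma$, in which the former alternating regions lie to the left of the strands.

Under this standard correspondence \cite[\S7.5]{FWZ}, a $2\leftrightarrow2$ move is a composite of twisting and untwisting moves and at most one geometric exchange. So it suffices to connect the two triple diagrams by isotopies and $2\leftrightarrow2$ moves.

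All these operations preserve consistency. This is clear for boundary twisting, and for the rest it follows from (T3), applied to large disks in $\tS$. For twisting, note that the strands along the sides of a face of $\tQ$ are distinct. Indeed, by Proposition~\ref{p:cover} the arcs \eqref{e:arc} between their consecutive sources go round $\partial\bS$ exactly once.

Make the diagram transverse to the cuts that produce the polygon $\Pi$. Its restriction to $\Pi$ is a minimal triple diagram, and will remain so throughout. We call the strands of this restriction \emph{pieces}.

\emph{Step 2: removing returns.}
If some piece has both endpoints on one side of $\Pi$ coming from a cut, choose an innermost such piece. By (T2), make it parallel to that side, and then push it across the cut. This reduces the number of intersections with the cuts by two. So we may assume that there are no such pieces. Each lifted strand then follows a geodesic in the tree of copies of $\Pi$. It crosses a lifted cut once if the cut separates its endpoints, and otherwise not at all.

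\emph{Step 3: sorting the crossings.}
Consider two strands with distinct sources that cross a lifted cut in the same direction. Call them \emph{inverted} at that cut if their order along it differs from the order of their sources. Equivalently, they cross each other an odd number of times before reaching it. The two strands visit their common copies of $\Pi$ in the same order, so by consistency they meet in at most one copy. It follows that there is an inversion if and only if two pieces with linked endpoints leave $\Pi$ through the same side coming from a cut. Any such pair is inverted at that side.

If there is such a pair, there is one, $y$ and $z$, whose exit points are consecutive among the exit points on that side. Exactly one piece $x$ enters between them, and $x\ne y,z$ by Step~2. Form a new diagram in $\Pi$ with the same pairing, as follows. Put a triple point of $x,y,z$ next to the side. By (T1), fill the rest of $\Pi$ with a minimal diagram for the pairing in which the exit points of $y$ and $z$ are exchanged.

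In this filling, the endpoints of $y$ and $z$ have the cyclic order $y^-,y^+,z^+,z^-$, and we claim that $y$ and $z$ are disjoint. Otherwise they would meet at least twice, in opposite orders. Follow $y$ until it first meets $z$ and then follow $z$, and do the same with the roles exchanged. This gives disjoint arcs from $y^-$ to $z^+$ and from $z^-$ to $y^+$, which is impossible.

The added triple point is the first on $x$ and the last on $y$ and $z$. Hence the new diagram is minimal, and by (T1) it can be reached by $2\leftrightarrow2$ moves. Pushing the added triple point across the cut removes one inversion and creates no others. Repeating this, we remove all inversions.

\emph{Step 4: conclusion.}
Bring both diagrams into this form, and identify their sets of lifted strands equivariantly, preserving endpoints. We may arrange that the identification respects the left-to-right order in each family of Lemma~\ref{l:nested}, since the order-preserving bijections are unique, and hence equivariant. The same strands then cross each lifted cut in each direction, and in the same order. The interleaving of the two directions is also the same, because directions alternate along a cut and each cut ends in former alternating regions. So the two diagrams induce the same pairing in $\Pi$, and (T1) completes the proof.
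\end{proof}

\end{document}
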